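\documentclass{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newproof{proof}{Proof}
\newcommand{\LG}{L_{\Gamma}}
\newcommand{\spc}[1]{\mathcal{#1}}

\begin{document}
\begin{frontmatter}
\title{Finite-time extinction and failure of the global attractor property for a volume-surface reaction-diffusion system with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the global attractor conjecture is false for volume-surface reaction-diffusion systems. The counterexample is an explicit network of eight reversible reactions with mass-action kinetics and constant rates. It conserves mass, satisfies detailed balance and has deficiency zero, and all its diffusion coefficients are positive.

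On every smooth bounded domain, in every dimension, we find smooth and strictly positive initial data for which one surface species disappears from the whole boundary at a finite time and never returns. The solution has a unique global weak continuation. It is smooth except at the extinction time, when the volume species blow up, and it satisfies the entropy equality. It converges exponentially fast to a boundary equilibrium and stays at a fixed distance from the positive equilibrium. The proof uses explicit self-similar upper and lower solutions.
\end{abstract}
\end{frontmatter}

\section{Introduction}
We study a closed chemical network in a bounded domain $\Omega\subset\mathbb R^N$, $N\ge1$, with smooth boundary $\Gamma$. Three species $\spc A,\spc B,\spc Z$ diffuse in $\Omega$, and ten species $\spc V,\spc W,\spc F,\spc G,\spc H,\spc Y,\spc P,\tilde{\spc P},\spc Q,\tilde{\spc Q}$ diffuse on $\Gamma$. Concentrations are denoted by the corresponding lower-case letters. The first reaction below takes place in $\Omega$, the others on $\Gamma$:
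\begin{equation}\label{network}
\begin{aligned}
\spc A+4\spc Z&\rightleftharpoons\spc B+4\spc Z, &R_1&=1.95\,z^4(a-\varepsilon b),\\
\spc B+\spc F+\spc V+3\spc Z&\rightleftharpoons\spc A+\spc G+\spc V+3\spc Z,\quad &R_2&=vz^3(\kappa bf-\varepsilon ag),\\
4\spc A+\spc V&\rightleftharpoons4\spc Z+\spc V, &R_3&=\eta v(a^4-z^4),\\
4\spc Z+4\spc A+\spc P+\spc V&\rightleftharpoons\spc H+4\spc A+\spc P+\spc V, &R_4&=\eta va^4p\,(z^4-h),\\
5\spc Z+2\spc V&\rightleftharpoons\spc V+\spc W, &R_5&=\tfrac14z^5v^2-vw,\\
10\spc Z+\spc P+\spc Q+\spc V&\rightleftharpoons\spc Y+\spc V, &R_6&=v(z^{10}pq-y),\\
\spc P&\rightleftharpoons\tilde{\spc P}, &R_7&=p-\tilde p,\\
\spc Q&\rightleftharpoons\tilde{\spc Q}, &R_8&=q-\tilde q.
\end{aligned}
\end{equation}
Here $R_r=R_r^+-R_r^-$ is the difference of the forward and backward mass-action rates, and $\kappa,\varepsilon,\eta>0$ are constants. Let $\nu$ be the outward unit normal, let $d,\delta>0$, and write $\LG=\partial_t-\delta\Delta_\Gamma$, with $\Delta_\Gamma=0$ if $N=1$. The volume-surface system is
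\begin{equation}\label{sys}
\left\{
\begin{aligned}
&a_t-d\Delta a=-R_1,\qquad b_t-\Delta b=R_1,\qquad z_t-\Delta z=0 &&\text{in }\Omega,\\
&d\,\partial_\nu a=R_2-4R_3,\qquad \partial_\nu b=-R_2,\qquad \partial_\nu z=4R_3-4R_4-5R_5-10R_6 &&\text{on }\Gamma,\\
&\LG w=-\LG v=R_5,\qquad \LG g=-\LG f=R_2,\qquad \LG h=R_4,\qquad \LG y=R_6 &&\text{on }\Gamma,\\
&\LG p=-R_6-R_7,\quad \LG\tilde p=R_7,\qquad \LG q=-R_6-R_8,\quad \LG\tilde q=R_8 &&\text{on }\Gamma.
\end{aligned}\right.
\end{equation}
We write $c=(c_i)$ for the vector of all concentrations and $d_i$ for their diffusion coefficients.

System \eqref{sys} \emph{conserves the total mass}
\begin{equation}\label{mass}
\int_\Omega(a+b+z)\,dx+\int_\Gamma(v+6w+f+g+4h+12y+p+\tilde p+q+\tilde q)\,d\Gamma .
\end{equation}
The other conserved quantities are the integrals, over each component of $\Gamma$, of the four sums
\begin{equation}\label{sums}
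v+w,\qquad f+g,\qquad p+\tilde p+y,\qquad q+\tilde q+y,
\end{equation}
which solve the heat equation on $\Gamma$. The eight reaction vectors are linearly independent. Hence the network has deficiency zero and is \emph{detailed balanced} for all rate constants. Indeed, all $R_r$ vanish at the state $c^*$ with $b^*=1/\varepsilon$, $g^*=\kappa/\varepsilon^2$, $w^*=1/4$ and all other entries equal to one. Positive classical solutions therefore satisfy $\frac{d}{dt}E=-D$, where
\begin{equation}\label{ED}
E(c)=\sum_i\int\Bigl(c_i\log\frac{c_i}{c_i^*}-c_i+c_i^*\Bigr),\qquad
D(c)=4\sum_i d_i\int|\nabla\sqrt{c_i}|^2+\sum_r\int R_r\log\frac{R_r^+}{R_r^-}.
\end{equation}
Each integral is taken over $\Omega$ or $\Gamma$ as appropriate, and a reaction with $R_r^+=R_r^-=0$ contributes zero. For positive initial data there is exactly one positive equilibrium $c^+$ with the same conserved quantities. It is the unique minimiser of $E$ under these constraints, see \cite{HJ}.
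\medskip

Volume-surface systems describe, for example, proteins which are exchanged between the cytoplasm and the membrane of a cell. Fellner, Latos and Tang \cite{FLT} proved exponential convergence to equilibrium for one volume species and one surface species coupled by $\alpha\,\spc U\rightleftharpoons\beta\,\spc V$. They used the \emph{entropy method}, which bounds $D$ from below in terms of $E-E(c^+)$, and they proposed to apply it to more complicated networks. Convergence has since been proved for further volume-surface models \cite{FT17,FTvs,CET}. For global existence under structural assumptions see \cite{MT,AB}, and for renormalised solutions with interface conditions see \cite{HT}.

For systems without surface species, the entropy method was developed in \cite{DF,MHM,DFT,FT17,FT18}. It gives exponential convergence, even for the renormalised solutions of \cite{Fis}, for every complex balanced network without \emph{boundary equilibria}, that is, equilibria at which some species is absent.

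The \emph{global attractor conjecture} \cite{Horn} asserts that boundary equilibria are irrelevant: every solution with positive data should converge to $c^+$. For ordinary differential equations we refer to \cite{And,Cra}, to the recent proof of persistence in \cite{OAI}, and to the resulting convergence theorem for all detailed balanced networks in \cite{LNWH}. In particular, the well-mixed version of \eqref{network} always converges to its positive equilibrium. With diffusion, special networks with boundary equilibria have been treated in \cite{DFT,FT18,PSU,CJPT}.
\medskip

Our main result is that \emph{the conjecture fails for volume-surface systems}. For one choice of $d,\kappa,\varepsilon,\eta$, and for every $\Omega$ and $\delta$, system \eqref{sys} has smooth positive data such that $v\equiv0$ from a finite time $T$ on (Theorem \ref{thm:ext}). The solution then converges exponentially to a boundary equilibrium (Theorem \ref{thm:conv}). This does not depend on a choice among generalised solutions: all reaction rates are integrable, the entropy equality holds, and the weak continuation past $T$ is unique. Thus mass conservation, detailed balance and positive diffusion do not suffice to extend the convergence theorem of \cite{FLT} to general networks.

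The mechanism has three parts.
\begin{itemize}
\item[i)] \emph{A trap.} Reaction 2 burns the fuel $\spc F$ to turn the fast species $\spc B$ into the slow species $\spc A$ on $\Gamma$, and reaction 1 undoes this in $\Omega$. Mass collects in a layer of width about $\sqrt d/z^2$. If $z$ grows, the layer is compressed and $a$ grows.
\item[ii)] \emph{A clock.} The difference $p-q$ is not affected by the nonlinear reactions. It stays constant in space and crosses zero at time $T$. Reaction 6 removes $\spc Q$, so that $p\approx T-t$. Reactions 3 and 4 feed $\spc Z$ from the trap and enforce $pz^4\approx1$. Hence $z\approx(T-t)^{-1/4}$ at all points of $\Gamma$.
\item[iii)] \emph{Extinction.} Since $z^5$ is not integrable in time, reaction 5 drives $v$ to zero on all of $\Gamma$. The backward reaction needs $\spc V$ as a catalyst, so $\spc V$ cannot reappear.
\end{itemize}

Several ingredients have precedents. Pierre and Schmitt \cite{PS} discovered that unequal diffusion can cause blow-up despite control of mass. Blow-up caused by boundary conditions was found by Bebernes and Lacey \cite{BL}, and collapse onto the boundary occurs in the polarisation model of \cite{CHMV}. Storing a signal as a difference of two concentrations, which is invariant under an annihilation reaction, is a device from biomolecular control \cite{OK,BGK}. The method of upper and lower solutions is classical \cite{Pao}. Blow-up serves here as a tool, and our subject is its permanent effect on the long-time behaviour.

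We also state the limits of the result. It concerns neither systems without surface species nor bounded solutions. The reactions have high order, which we have not tried to minimise. Finally, two differences of initial concentrations are required to be constant along $\Gamma$, see Remark \ref{rem:data}.
\medskip

Section \ref{sec:ext} contains the construction of the solution up to the extinction time. Section \ref{sec:conv} determines its long-time behaviour and draws the consequences for the entropy method. The continuation past the extinction time is carried out in the Appendix, Section \ref{sec:app}.

\section{Existence of a global solution and extinction in finite time}\label{sec:ext}
For continuous positive data, \eqref{sys} has a unique maximal classical solution. It is continuous and positive on $[0,T_{\max})$, smooth for $t>0$, and unbounded if $T_{\max}<\infty$. This follows from the usual contraction argument for the Duhamel formula and from parabolic regularity, because the Neumann heat kernel $k_t$ satisfies $\sup_x\int_\Gamma k_t(x,\cdot)\,d\Gamma\le Ct^{-1/2}$ for $t\le1$; see also \cite{MT}.

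We denote by $F_i$ the reaction terms of \eqref{sys} in $\Omega$, and by $G_i$ its right hand sides on $\Gamma$.

\begin{definition}\label{def:weak}
A non-negative $c\in C([0,\infty);L^1(\Omega)^3\times L^1(\Gamma)^{10})$ is a \emph{global weak solution} if, for every $t>0$, we have $a,b,z\in L^1(0,t;W^{1,1}(\Omega))$, the rates $R_1,\dots,R_8$ are integrable up to time $t$, and
\begin{align*}
\Bigl[\int_\Omega c_i\varphi\Bigr]_0^t&=\int_0^t\!\!\int_\Omega(c_i\varphi_t-d_i\nabla c_i\cdot\nabla\varphi+F_i\varphi)+\int_0^t\!\!\int_\Gamma G_i\varphi &&\text{for volume species},\\
\Bigl[\int_\Gamma c_i\varphi\Bigr]_0^t&=\int_0^t\!\!\int_\Gamma(c_i\varphi_t+\delta c_i\Delta_\Gamma\varphi+G_i\varphi) &&\text{for surface species},
\end{align*}
for all smooth test functions $\varphi$.
\end{definition}

\begin{theorem}[Global Solution with Finite-Time Extinction]\label{thm:ext}
There are constants $d,\kappa,\varepsilon,\eta>0$ with the following property. For every $N\ge1$, every smooth bounded domain $\Omega\subset\mathbb R^N$ and every $\delta>0$, there is $T_0>0$ such that, for $0<T<T_0$, the $T$-admissible data of Definition \ref{def:data} include smooth, strictly positive data satisfying the boundary conditions. For all $T$-admissible data the following holds.
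\begin{itemize}
\item[(i)] We have $T_{\max}=T$. On $\Gamma\times[0,T)$, each of the functions
\[
(T-t)^{1/4}a,\qquad (T-t)^{1/4}b,\qquad (T-t)^{1/4}z,\qquad (T-t)^{-1/4}v
\]
is bounded above and below by positive constants.
\item[(ii)] Exactly one global weak solution coincides with the classical solution on $[0,T)$. It is smooth for $t\in(0,\infty)\setminus\{T\}$, and
\[
v(x,t)=0\qquad\text{for all }x\in\Gamma,\ t\ge T.
\]
\item[(iii)] This solution satisfies the conservation laws and, for all $t\ge0$,
\[
E(c(t))+\int_0^tD(c(\tau))\,d\tau=E(c(0)).
\]
\end{itemize}
\end{theorem}

We prove (i) in this section, and (ii) and (iii) in the Appendix. Throughout this section,
\[
S=T-t\in(0,1],\qquad \theta=10^{-3}.
\]

\subsection{Upper and lower solutions}
For $\gamma>0$ and $s\ge0$ let
\[
\Phi_\gamma(s)=\int_0^\infty\lambda^{2\gamma-1}e^{-\lambda^2S-\lambda s}\,d\lambda,\qquad
m_\gamma=\int_0^\infty\lambda^{2\gamma-1}e^{-\lambda^2}\,d\lambda ,
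\]
where the dependence of $\Phi_\gamma$ on $t$ is not displayed. The number $2m_\gamma$ is Euler's Gamma function at $\gamma$. Thus $m_{\gamma+1}=\gamma m_\gamma$, $m_1=\frac12$, $m_{9/4}\approx0.567$ and $m_{3/4}/m_{1/4}\approx0.338$. We have
\begin{equation}\label{Phi}
\Phi_\gamma(0)=m_\gamma S^{-\gamma},\qquad
\partial_s\Phi_\gamma=-\Phi_{\gamma+1/2},\qquad
\partial_t\Phi_\gamma=\partial_s^2\Phi_\gamma=\Phi_{\gamma+1}.
\end{equation}
By scaling, and by continuity on the arc $S+s^2=1$,
\begin{equation}\label{Phisize}
C_\gamma^{-1}(S+s^2)^{-\gamma}\le\Phi_\gamma(s)\le C_\gamma(S+s^2)^{-\gamma}.
\end{equation}
Put $m=m_{7/4}$ and $\Psi=S^{1/4}\Phi_{1/2}(s)$, and define the profiles
\[
Z=\frac{\Phi_{1/4}(s)}{m_{1/4}},\qquad
A=S^2\,\Phi_{9/4}\Bigl(\frac s{\sqrt d}\Bigr),\qquad
B=\frac{m\sqrt d}{50}\,\Psi-1.9\,d\,S\,\Phi_{5/4}\Bigl(\frac s{\sqrt d}\Bigr).
\]
The next lemma describes the trap.

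\begin{lemma}\label{lem:profiles}
If $d\in(0,1)$ is small enough, then $\frac{m\sqrt d}{100}\Psi\le B\le\frac{m\sqrt d}{50}\Psi$, the quotients $A/Z$ and $B/Z$ are bounded, and
\begin{equation}\label{interior}
Z_t=Z_{ss}>0,\qquad A_t-dA_{ss}=-\frac{2A}S,\qquad B_t-B_{ss}\le1.94\,Z^4A-\frac B{8S}.
\end{equation}
Moreover, with $J=m\sqrt d\,S^{-3/4}$, there is a constant $\kappa>0$ such that, at $s=0$,
\begin{equation}\label{fluxes}
Z=S^{-1/4},\qquad -dA_s=1.75\,J,\qquad \kappa S^{-1/2}B=1.82\,J,\qquad B_s=1.89\,J.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $d$. By \eqref{Phisize}, $A\le CZ$, $\Psi\le CZ$ and
\[
S\,\Phi_{5/4}(s/\sqrt d)\le S\,\Phi_{5/4}(s)\le C\Psi .
\]
This gives the bounds for $A$ and $B$ when $d$ is small. The first two relations in \eqref{interior} follow from \eqref{Phi}, which also yields
\begin{align}
S(B_t-B_{ss})&=-\frac{m\sqrt d}{200}\Psi+1.9\,d\,S\,\Phi_{5/4}\Bigl(\frac s{\sqrt d}\Bigr)+1.9(1-d)A\nonumber\\
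&\le\Bigl(Cd-\frac{m\sqrt d}{200}\Bigr)\Psi+1.9A.\label{Bcalc}
\end{align}
The product $SZ^4$ is a continuous function of $s/\sqrt S$ and equals one at $s=0$. Hence there is a numerical constant $r_0>0$ such that $1.9A\le1.94\,SZ^4A$ for $s\le r_0\sqrt S$. For $s\ge r_0\sqrt S$, \eqref{Phisize} gives
\[
A\le Cd^{9/4}S^2s^{-9/2}\le Cd^{9/4}\Psi .
\]
In both regions, for small $d$, the right hand side of \eqref{Bcalc} is at most
\[
1.94\,SZ^4A-\frac{m\sqrt d}{400}\Psi\le1.94\,SZ^4A-\frac B8 .
\]
At $s=0$ we have $-dA_s=\sqrt d\,m_{11/4}S^{-3/4}=\frac74J$ and $B_s=-0.01J+1.9J$. Finally, $B|_{s=0}$ is a positive multiple of $S^{-1/4}$, so the remaining identity in \eqref{fluxes} defines $\kappa$. \qed
\end{proof}

We fix these values of $d$ and $\kappa$. Next we choose $\varepsilon>0$ small and $K\ge1$ large, and define $\eta$, so that
\begin{equation}\label{const1}
\varepsilon\le\tfrac1{16},\qquad 8\varepsilon^2<\kappa,\qquad
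5(\varepsilon+K^{-1/2})<0.03\,m\sqrt d,\qquad \theta K^{1/2}\ge40,\qquad \eta=K^{-7/2}.
\end{equation}
Then we choose $L$ so large that
\begin{equation}\label{const2}
LZ>K\max\{A,B\},\qquad 3\eta L^4>2\kappa L/\varepsilon+5 .
\end{equation}
None of these constants depends on $N,\Omega,\delta$ or $T$. In the rest of this section, $C$ may depend on them and on $\Omega$, but not on $T$. The number $T_0$ will be decreased finitely many times.

Let $\rho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\Gamma)$ near $\Gamma$. We regard each $U\in\{Z,A,B\}$ as a function on $\overline\Omega\times[0,T)$ by setting $s=\rho(x)$. Then $\partial_\nu U=-U_s$ on $\Gamma$, and
\[
\Delta U-U_{ss}=(|\nabla\rho|^2-1)U_{ss}+U_s\,\Delta\rho .
\]
By \eqref{Phi}, \eqref{Phisize} and Lemma \ref{lem:profiles}, $|U_s|\le C(S+s^2)^{-1/2}U$ and $|U_{ss}|\le C(S+s^2)^{-1}U$. Since $|\nabla\rho|=1$ near $\Gamma$, there is $\Lambda=\Lambda(\Omega)$ with $|\Delta U-U_{ss}|<\Lambda S^{-1/2}U$. The function
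\[
\omega(t)=\exp\bigl(2\Lambda(\sqrt T-\sqrt S)\bigr)
\]
satisfies $\omega'=\Lambda S^{-1/2}\omega$. Hence, for $\mu\in\{d,1\}$,
\begin{equation}\label{curv}
(\partial_t-\mu\Delta)(\omega U)>\omega\,(U_t-\mu U_{ss}),\qquad
(\partial_t-\mu\Delta)\frac U\omega<\frac{U_t-\mu U_{ss}}\omega .
\end{equation}
For small $T_0$ we have $1\le\omega\le1+\theta/4$. Our upper and lower solutions are
\begin{gather*}
a_-=\frac{KA}\omega,\qquad b_-=\frac{KB}\omega,\qquad a_+=L\omega Z,\qquad b_+=\frac{a_+}\varepsilon,\\
z_\pm=\Bigl(1\pm\frac\theta2\Bigr)\omega^{\pm1}Z,\qquad v_\pm=(1\pm6\theta)S^{1/4},\qquad q_+=S^{9/8}.
\end{gather*}
We shall propagate the inequalities
\begin{equation}\label{box}
\begin{aligned}
&a_-<a<a_+,\qquad b_-<b<b_+,\qquad z_-<z<z_+ &&\text{in }\overline\Omega,\\
&v_-<v<v_+,\qquad q<q_+,\qquad |f-1|<\theta,\qquad h<2 &&\text{on }\Gamma .
\end{aligned}
\end{equation}

\begin{definition}\label{def:data}
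Continuous, strictly positive initial data are \emph{$T$-admissible} if they satisfy \eqref{box} at $t=0$, the bounds $|f_0-1|<\theta/2$ and $w_0,g_0,h_0,y_0,\tilde p_0<1$, and
\begin{equation}\label{clockdata}
p_0-q_0=\tfrac12(e^{2T}-1),\qquad (p_0+\tilde p_0)-(q_0+\tilde q_0)=-1\qquad\text{on }\Gamma .
\end{equation}
\end{definition}

\begin{remark}\label{rem:data}
The identities \eqref{clockdata} determine positive functions $p_0$ and $\tilde q_0$. By \eqref{const2}, the other eleven components range over a non-empty set which is open in the supremum norm. They can be chosen smooth. The boundary conditions can also be met, because normal derivatives can be prescribed by uniformly small corrections that vanish on $\Gamma$.

For radial data on a ball, \eqref{clockdata} only fixes $T$ and the value of one conserved quantity. So, as $T$ varies, the admissible data form a relatively open set of radial data with given conserved quantities.
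\end{remark}

\subsection{The comparison argument}
Part (i) of Theorem \ref{thm:ext} is an immediate consequence of the following proposition. System \eqref{sys} is not order preserving, so all inequalities in \eqref{box} have to be treated together.

\begin{proposition}\label{prop:box}
If $T_0$ is small enough and the data are $T$-admissible with $T<T_0$, then $T_{\max}=T$ and \eqref{box} holds for $0\le t<T$.
\end{proposition}

\begin{proof}
\underline{\it Step 1: The clock.} The sums \eqref{sums} are initially at most $4$. By the maximum principle, all surface concentrations other than $h$ remain at most $4$. The differences $\sigma=p-q$ and $\tilde\sigma=\tilde p-\tilde q$ solve the closed linear system
\[
\LG\sigma=\tilde\sigma-\sigma,\qquad\LG\tilde\sigma=\sigma-\tilde\sigma .
\]
By \eqref{clockdata}, $\sigma+\tilde\sigma=-1$ and
\begin{equation}\label{clock}
p-q=\tfrac12(e^{2S}-1).
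\end{equation}

Suppose that there is a first time $t_1\in(0,\min\{T,T_{\max}\})$ at which one of the inequalities \eqref{box} becomes an equality at some point. On $[0,t_1]$ they all hold in the non-strict sense, so that $(1-\theta)Z\le z\le(1+\theta)Z$. Write $R_1=M(a-\varepsilon b)$ with $M=1.95z^4$. For $t\le t_1$ we obtain
\begin{equation}\label{Mbound}
1.94\,Z^4\le M\le2/S\qquad\text{in }\overline\Omega .
\end{equation}
On $\Gamma$, using also \eqref{clock}, $q\le S^{9/8}$ and the smallness of $T_0$,
\begin{equation}\label{coef}
0.98\le S^{1/2}vz^3f\le1.02,\quad S^{1/2}vz^3g\le5,\quad
S\le p\le\Bigl(1+\frac\theta2\Bigr)S,\quad \frac K2\le S^{1/4}a_-\le\frac K\omega .
\end{equation}

Let a component $u$ with diffusion coefficient $\mu$ touch its upper barrier $u_+$ at time $t_1$. For a volume species, this implies $(\partial_t-\mu\Delta)(u-u_+)\ge0$ at an interior contact point, and $\partial_\nu(u-u_+)\ge0$ at a boundary contact point. For a surface species it implies $\LG(u-u_+)\ge0$. The inequalities are reversed for a lower barrier. We now exclude every contact.
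\medskip

\noindent\underline{\it Step 2: The surface species.} For $t\le t_1$ we have $|R_2|+|R_4|\le CS^{-3/4}$. The maximum principle gives
\[
|f-1|\le\theta/2+CT^{1/4}<\theta,\qquad h\le1+CT^{1/4}<2 .
\]
At a point where $q=q_+$, we have $vz^{10}pq\ge\frac12S^{-1/8}$, and therefore
\[
\LG q\le-\tfrac12S^{-1/8}+C<-\tfrac98S^{1/8}=\LG q_+ .
\]
Note that $(1-\theta)^5(1+6\theta)>1>(1+\theta)^5(1-6\theta)$. At a point where $v=v_+$, for small $T_0$,
\[
\LG v\le-\tfrac14(1-\theta)^5(1+6\theta)^2S^{-3/4}+C<-\tfrac14(1+6\theta)S^{-3/4}=\LG v_+ .
\]
At a point where $v=v_-$,
\[
\LG v\ge-\tfrac14(1+\theta)^5(1-6\theta)^2S^{-3/4}>-\tfrac14(1-6\theta)S^{-3/4}=\LG v_- .
\]

\noindent\underline{\it Step 3: The catalyst $z$.} By \eqref{interior} and \eqref{curv},
\[
(\partial_t-\Delta)z_-<0<(\partial_t-\Delta)z_+ ,
\]
which excludes interior contact. On $\Gamma$ we write
\[
\partial_\nu z=4\eta va^4\,(1-pz^4+ph)-\bigl(4\eta vz^4+5R_5+10R_6\bigr).
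\]
Since $\eta\le1$ and $|R_6|\le CS^{-1/8}$, the last bracket has modulus at most $6S^{-3/4}$ for small $T_0$. Also $|\partial_\nu z_\pm|\le S^{-3/4}$. By \eqref{coef} and \eqref{const1},
\[
4\eta va^4\,\theta\ge\tfrac15\theta K^{1/2}S^{-3/4}\ge8S^{-3/4}.
\]
If $z=z_+$, then $pz^4\ge(1+\theta/2)^4\ge1+2\theta$, while $ph\le4S\le\theta$. Hence
\[
\partial_\nu z\le-2S^{-3/4}<\partial_\nu z_+ .
\]
If $z=z_-$, then $pz^4\le(1+\theta/2)(1-\theta/2)^4\le1-\theta$. Hence
\[
\partial_\nu z\ge2S^{-3/4}>\partial_\nu z_- .
\]

\noindent\underline{\it Step 4: The lower bounds for $a$ and $b$.} In the interior we use \eqref{Mbound}, \eqref{interior} and \eqref{curv}. At an interior point where $a=a_-$,
\[
a_t-d\Delta a\ge-\frac{2a_-}S>(\partial_t-d\Delta)a_- .
\]
At an interior point where $b=b_-$, since $a\ge a_-$ and $\varepsilon\le\frac1{16}$,
\[
b_t-\Delta b\ge\frac K\omega\Bigl(1.94\,Z^4A-\frac{2\varepsilon B}S\Bigr)\ge\frac K\omega(B_t-B_{ss})>(\partial_t-\Delta)b_- .
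\]
On the boundary we use \eqref{fluxes}, \eqref{coef} and \eqref{const1}. At a boundary point where $a=a_-$, since $b\ge b_-$,
\begin{align*}
d\,\partial_\nu a&\ge0.98\,\kappa S^{-1/2}b_--5\varepsilon S^{-1/2}a_--4\eta va_-^4\\
&\ge\frac K\omega\Bigl(1.78\,J-5(\varepsilon+K^{-1/2})S^{-3/4}\Bigr)>1.75\,\frac K\omega J=d\,\partial_\nu a_- .
\end{align*}
At a boundary point where $b=b_-$,
\[
\partial_\nu b\ge-1.02\,\kappa S^{-1/2}b_-\ge-1.86\,\frac K\omega J>-1.89\,\frac K\omega J=\partial_\nu b_- .
\]

\noindent\underline{\it Step 5: The upper bounds for $a$ and $b$.} By \eqref{interior}, \eqref{curv} and $d<1$, both $(\partial_t-d\Delta)a_+$ and $(\partial_t-\Delta)b_+$ are positive. Since $a_+=\varepsilon b_+$, we have $R_1\ge0$ where $a=a_+$, and $R_1\le0$ where $b=b_+$. This excludes interior contact.

On $\Gamma$, both $\partial_\nu a_+$ and $\partial_\nu b_+$ are positive. But where $a=a_+$, \eqref{const2} gives
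\[
d\,\partial_\nu a\le1.02\,\kappa S^{-1/2}b_++4\eta vz^4-4\eta va_+^4\le\Bigl(\frac{2\kappa L}\varepsilon+5-3\eta L^4\Bigr)S^{-3/4}<0 ,
\]
and where $b=b_+$, \eqref{const1} gives
\[
\partial_\nu b=vz^3(\varepsilon ag-\kappa fb_+)\le vz^3a_+\Bigl(4\varepsilon-\frac\kappa{2\varepsilon}\Bigr)<0 .
\]

Thus $t_1$ does not exist, and \eqref{box} holds for $t<\min\{T,T_{\max}\}$. The upper bounds imply $T_{\max}\ge T$. The lower bound $z>z_-$ implies $T_{\max}\le T$. \qed
\end{proof}

\section{Convergence to a boundary equilibrium}\label{sec:conv}
Every one of the rates $R_2,\dots,R_6$ contains the factor $v$. When $v\equiv0$, system \eqref{sys} therefore reduces to
\begin{equation}\label{reduced}
\left\{
\begin{aligned}
&z_t=\Delta z,\qquad a_t-d\Delta a=-M(a-\varepsilon b),\qquad b_t-\Delta b=M(a-\varepsilon b) &&\text{in }\Omega,\\
&\partial_\nu a=\partial_\nu b=\partial_\nu z=0,\qquad \LG u=0\quad\text{for }u\in\{w,f,g,h,y\} &&\text{on }\Gamma,\\
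&\LG\tilde p=-\LG p=p-\tilde p,\qquad \LG\tilde q=-\LG q=q-\tilde q &&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
where again $M=1.95z^4$. The fuel can no longer be burnt. This leads to the failure of the global attractor property.

\begin{theorem}[Exponential Convergence to a Boundary Equilibrium]\label{thm:conv}
Let $c$ be a global solution from Theorem \ref{thm:ext}. Then there are $C,\lambda>0$ and an equilibrium $c_\infty$ of \eqref{sys} with $v_\infty=0$ such that
\[
\|c(t)-c_\infty\|_{L^\infty}\le Ce^{-\lambda t}\qquad\text{for }t\ge T+1 .
\]
The positive equilibrium $c^+$ with the same conserved quantities satisfies
\begin{equation}\label{far}
\|f(t)-f^+\|_{L^1(\Gamma)}\ge\tfrac12|\Gamma|\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
For $t>T$ the solution satisfies \eqref{reduced}. The functions $z,w,f,g,h,y,p+\tilde p,q+\tilde q$ solve heat equations. They converge exponentially to their averages over $\Omega$, or over the components of $\Gamma$. The differences $p-\tilde p$ and $q-\tilde q$ solve $\LG u=-2u$ and decay exponentially.

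By \eqref{box}, $z(T)$ has a positive lower bound. Hence $M$ is bounded above and below by positive constants for $t\ge T+1$. Define constants $a_\infty,b_\infty$ by
\[
a_\infty=\varepsilon b_\infty,\qquad |\Omega|(a_\infty+b_\infty)=\int_\Omega(a+b)(T)\,dx ,
\]
and let $H=\|a-a_\infty\|_{L^2}^2+\varepsilon\|b-b_\infty\|_{L^2}^2$. Then
\[
-\frac12H'=\int_\Omega\Bigl(d|\nabla a|^2+\varepsilon|\nabla b|^2+M(a-\varepsilon b)^2\Bigr)dx .
\]
The spatial averages satisfy $\bar a-a_\infty=-(\bar b-b_\infty)$, and so $\bar a-\varepsilon\bar b=(1+\varepsilon)(\bar a-a_\infty)$. The inequalities of Poincar\'e and Jensen now give $H'\le-2\lambda H$ for some $\lambda>0$. The pair $(a-a_\infty,b-b_\infty)$ solves a linear system with bounded coefficients, so parabolic smoothing turns this into exponential decay in $L^\infty$. All rates $R_r$ vanish at the limit $c_\infty$.

At the positive equilibrium, $R_1=R_2=0$ gives $f^+=\varepsilon^2g^+/\kappa$. Since $f_0+g_0<3$, conservation implies $g^+<3$, and \eqref{const1} yields $f^+<3/8$. On the other hand, $f\ge1-\theta$ for $t\le T$ by \eqref{box}, and for $t>T$ by the maximum principle. This proves \eqref{far}. \qed
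\end{proof}

In the presence of boundary equilibria, an entropy entropy-dissipation estimate cannot hold for all states with given conserved quantities. One therefore looks for an estimate along each trajectory, with a constant that may decay in time, as in \cite{DFT,FT18}. For general volume-surface networks even this is impossible.

\begin{corollary}
Let $c$ be a global solution from Theorem \ref{thm:ext}. There is no pair of a non-decreasing function $\Theta:(0,\infty)\to(0,\infty)$ and a measurable function $\lambda\ge0$ with $\int_0^\infty\lambda(t)\,dt=\infty$ such that
\[
D(c(t))\ge\lambda(t)\,\Theta\bigl(E(c(t))-E(c^+)\bigr)\qquad\text{for almost all }t>0 .
\]
\end{corollary}

\begin{proof}
We have $E(c(t))\ge E(c_\infty)>E(c^+)$, because $c^+$ is the unique constrained minimiser of $E$. Such an estimate would give $\int_0^\infty D\,dt=\infty$, contrary to the entropy equality. \qed
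\end{proof}

\begin{remark}
Regularising the system does not restore a uniform convergence estimate. Multiply each rate $R_r$ by a factor in $(0,1]$ which equals one as long as all concentrations are at most $n$. A global classical solution $c^n$ of the truncated system agrees with $c$ up to a time $t_n$ with $0<T-t_n\le Cn^{-4}$. Afterwards it satisfies $\LG v^n\le4v^n$. Hence $v^n\le Ce^{4t}/n$ for $t\ge T$. The time that $c^n$ needs to come close to $c^+$ thus tends to infinity with $n$, although the initial data are fixed.
\end{remark}

\section{Appendix}\label{sec:app}
We prove parts (ii) and (iii) of Theorem \ref{thm:ext}. Constants may now depend on $T$.

\begin{lemma}\label{lem:before}
As $t\uparrow T$, the volume concentrations converge in $L^{3/2}(\Omega)$ and the surface concentrations converge uniformly, with $v(T)=0$. All rates $R_r$ are integrable up to time $T$.
\end{lemma}

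\begin{proof}
By \eqref{box} and \eqref{Phisize},
\[
a+b+z\le C(S+\rho^2)^{-1/4}\le C\rho^{-1/2}\in L^{3/2}(\Omega).
\]
Interior parabolic estimates give locally smooth convergence in $\Omega$, and dominated convergence gives convergence in $L^{3/2}(\Omega)$. Furthermore,
\[
\int_\Omega|R_1|\,dx\le C\int_\Omega(S+\rho^2)^{-5/4}dx\le CS^{-3/4},\qquad
\sup_\Gamma|R_r|\le CS^{-3/4}\quad(2\le r\le8).
\]
These bounds are integrable in time. The Duhamel formula yields the uniform convergence on $\Gamma$, and $v<v_+$ gives $v(T)=0$. \qed
\end{proof}

\begin{lemma}\label{lem:after}
System \eqref{reduced} has a non-negative solution which is smooth for $t>T$ and converges to $c(T)$ as $t\downarrow T$. The convergence is in $L^{5/4}(\Omega)$ for the volume species and uniform for the surface species. Moreover, $M(a+b)\in L^1(\Omega\times(T,T+1))$.
\end{lemma}

\begin{proof}
The equations for $z$ and for the surface species are linear with constant coefficients, so only $(a,b)$ needs an argument. Let $\tau=t-T\in(0,1]$. Since $z(T)\le C\rho^{-1/2}$, the Gaussian upper bound for the Neumann heat kernel \cite{Dav} gives $z\le C(\tau+\rho^2)^{-1/4}$. Thus
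\begin{equation}\label{Mafter}
0\le M\le\frac C{\tau+\rho^2}.
\end{equation}
Let $(a_n,b_n)\ge0$ solve the linear cooperative system in \eqref{reduced}, with $\min\{M,n\}$ in place of $M$ and with data $(a(T),b(T))$. We test the equations with $\sqrt{a_n}$ and $\sqrt{\varepsilon b_n}$ and add. The reaction terms give a non-positive contribution. Hence $a_n^{3/4}$ and $b_n^{3/4}$ are bounded in
\[
L^\infty(T,T+1;L^2(\Omega))\cap L^2(T,T+1;H^1(\Omega)),
\]
uniformly in $n$.

On the parallel surfaces $\Gamma_s$ at small distance $s$ from $\Gamma$, the trace inequality
\[
\|u\|_{L^2(\Gamma_s)}^2\le C\|u\|_{H^1(\Omega)}\|u\|_{L^2(\Omega)}
\]
holds uniformly in $s$. With $u=a_n^{3/4}$ it gives $\int_{\Gamma_s}a_n\le C\|a_n^{3/4}\|_{H^1}^{2/3}$. Integrating in $s$ and using \eqref{Mafter}, we find
\[
\int_\Omega Ma_n\,dx\le C+C\tau^{-1/2}\|a_n^{3/4}\|_{H^1}^{2/3},
\]
and likewise for $b_n$. H\"older's inequality in time, with exponents $3/2$ and $3$, yields
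\begin{equation}\label{unif}
\int_T^{T+\tau}\!\!\int_\Omega M(a_n+b_n)\,dx\,dt\le C\tau^{1/6}.
\end{equation}

On each set $\{t\ge T+\tau\}$ the coefficient $M$ is smooth and bounded. By parabolic estimates, a subsequence of $(a_n,b_n)$ converges locally smoothly on $\overline\Omega\times(T,\infty)$ to a solution $(a,b)$. By \eqref{unif} and the Duhamel formula,
\[
\|a_n(T+\tau)-e^{d\tau\Delta}a(T)\|_{L^1}+\|b_n(T+\tau)-e^{\tau\Delta}b(T)\|_{L^1}\le C\tau^{1/6}.
\]
This bound and \eqref{unif} pass to the limit. So the data are attained in $L^1$, and by interpolation with the $L^{3/2}$ bound also in $L^{5/4}$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:ext} (ii) and (iii)]
\underline{\it Existence.} We extend the classical solution by $v=0$ and by the solution of Lemma \ref{lem:after}. The result solves \eqref{sys} classically for $t\in(0,\infty)\setminus\{T\}$, is continuous in $L^{5/4}$, and has integrable rates.

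All species other than $v$ are positive for $t>T$. For the volume species this follows from the strong maximum principle. Each $u\in\{w,f,g,h,y,\tilde p,\tilde q\}$ satisfies $\LG u\ge-CS^{-3/4}u$ before time $T$, and so is positive at time $T$. Then \eqref{reduced} makes $p$ and $q$ positive as well.

Consequently $\frac d{dt}E=-D$ on $(0,T)$ and on $(T,\infty)$. Since $E$ is continuous on non-negative functions in $L^{5/4}$, the entropy equality holds across $T$. It gives $\nabla\sqrt{c_i}\in L^2$ in space and time, and hence the $W^{1,1}$ regularity required in Definition \ref{def:weak}. The weak formulation holds on compact time intervals on either side of $T$. It extends across $T$ by continuity and integrability. The conservation laws follow by taking locally constant test functions.
\medskip

\noindent\underline{\it Uniqueness.} Consider any global weak solution which equals the classical one on $[0,T)$. By continuity it has the same value at time $T$. The sum $v+w$ solves the heat equation, so $w\le4$. Therefore
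\[
\int_\Gamma v(t)=-\int_T^t\!\!\int_\Gamma R_5\le4\int_T^t\!\!\int_\Gamma v\qquad\text{for }t\ge T,
\]
and Gronwall's inequality gives $v=0$. The solution thus satisfies \eqref{reduced} weakly, which determines $z$ and the surface species.

Let $(\alpha,\beta)$ be the difference of two possible pairs $(a,b)$. These functions vanish at time $T$ and solve Neumann heat equations with the integrable right hand sides $\mp M(\alpha-\varepsilon\beta)$. Kato's inequality gives
\[
\int_\Omega\bigl(|\alpha|+|\beta|\bigr)(t)\,dx\le\int_T^t\!\!\int_\Omega M(\alpha-\varepsilon\beta)(\operatorname{sgn}\beta-\operatorname{sgn}\alpha)\le0 .
\]
Hence $\alpha=\beta=0$. \qed
\end{proof}

\end{document}
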